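\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
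\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The discriminant of a reductive group]{The degree and the defect of the discriminant of a reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapranov's discriminant is the dual variety of the closure of a reductive group in the projectivized endomorphisms of a representation. We compute its degree from the roots and the weights, for every group and every representation, with no smoothness or normality assumption. We also determine its dimension, by showing that the closure of the group has the same dual defect as an explicit toric variety. For semisimple groups we list the defective cases.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected complex reductive group $G$ and a finite-dimensional $G$-module $U$. The closure $X$ of the image of $G$ in $\P(\End U)$ is a projective variety whose hyperplane sections are cut out by the matrix coefficients of $U$. If $G$ is a torus, then $X$ is the toric variety of the set of weights, and the equation of the dual variety $\check X$ is the $A$-discriminant of Gelfand, Kapranov and Zelevinsky \cite{gkz}. Kapranov \cite[\S 2.8]{kapranov} extended the definition to all reductive groups. The first two questions about this discriminant are whether $\check X$ is a hypersurface and what its degree is. We answer both, for all $G$ and $U$. The degree is given by a formula in the roots and the weights (Theorems \ref{main} and \ref{polar}), and the codimension is that of the dual of an explicit toric variety (Theorem \ref{defect}).

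For tori both questions are settled. The degree was found in \cite{gkz} for smooth $X$, and by Dickenstein--Feichtner--Sturmfels \cite{dfs}, Matsui--Takeuchi \cite{mt} and Esterov \cite{esterov} in general. After work of Di~Rocco \cite{dirocco}, Curran--Cattani \cite{cc} and Esterov, the codimension was described in terms of Cayley sums by Furukawa and Ito \cite{fi}. For non-abelian $G$ the degree of $X$ itself is given by the formula of Kazarnovskii \cite{kaz}, see also \cite[Th.~2.7.1]{kapranov}. Kiritchenko \cite{kir1,kir2} and Brion--Joshua \cite{bj} computed the Chern classes of regular compactifications of $G$. When $X$ is such a compactification, their results and the classical formula of Katz \cite{katz} for smooth varieties yield the degree of $\check X$. In general, however, $X$ is singular, and often not even normal \cite{timashev}. We know of no earlier formula in that case, and of no classification of the defective pairs $(G,U)$.

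The degree is obtained by following the tangent spaces of $X$ to the boundary (Section \ref{infinity}) and applying equivariant localization. The way we use localization is that of Feh\'er, N\'emethi and Rim\'anyi \cite{fnr}, who treated smooth varieties and in particular flag varieties. The defect is studied in Section \ref{sec:defect}, independently of the degree formula. For semisimple groups it is positive only in the presence of a standard representation of $SL(m)$ or $Sp(4)$ (Corollary \ref{semisimple}).

In Section \ref{explicit} we make the formula more explicit for irreducible $U$. On each face of the dominant chamber the degree turns out to be a polynomial with non-negative coefficients in the shifted coordinates of the highest weight.

\section{Polar degrees and localization}\label{sec:polar}

We work over $\C$. Let $M$ be a vector space and $X\subset\P(M)$ an irreducible variety of dimension $n$, with dual variety $\check X\subset\P(M^*)$. The \emph{defect} of $X$ is $\df X=\operatorname{codim}\check X-1$, and $X$ is \emph{defective} if this number is positive. If $X=\P(M)$, then $\check X$ is empty and we put $\df X=n$.

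Suppose that $\pi:Y\to X$ is a birational morphism from a smooth complete variety. Suppose also that $\cN\subset Y\times M$ is a subbundle of rank $n+1$ whose fiber over a general point is the tangent space of the cone over $X$. Put $h=\pi^*c_1(\mathcal O(1))$ and
\[
\delta_k=\int_Y c_k(\cN^*)\,h^{n-k},\qquad 0\le k\le n.
\]
The projective bundle $\P(\cN^\perp)$ maps birationally onto the conormal variety of $X$, so the $\delta_k$ are the bidegrees of that variety, that is, the \emph{polar degrees} of $X$. We have $\delta_0=\deg X$, and if $X\ne\P(M)$, then
\begin{equation}\label{holme}
\delta_k=0\ \text{ for } k>n-\df X,\qquad \delta_{n-\df X}=\deg\check X ,
\end{equation}
see \cite{holme}. Thus $\delta_n$ is the degree of the discriminant if $\check X$ is a hypersurface, and $\delta_n=0$ if $X$ is defective.

Now let a torus act linearly on $M$, and on $Y$ with finitely many fixed points, so that $\pi$ is equivariant. For a fixed point $p$, let $\eta_p$ be the weight of $\pi^*\mathcal O(1)$ at $p$, let $\W_p$ be the list of weights of $\cN_p^*$, and let $e(T_pY)$ be the product of the tangent weights. Weights are regarded as linear forms on the Lie algebra of the torus, and $e_k$ denotes the $k$-th elementary symmetric polynomial. For smooth $X=Y$, the second half of the next statement is the method of \cite{fnr}.

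\begin{proposition}\label{loc}
We have $\delta_k=\sum_p e_k(\W_p)\,\eta_p^{n-k}/e(T_pY)$. The sum
\[
\ell=\sum_p\frac{1}{e(T_pY)}\prod_{\nu\in\W_p}\nu
\]
is a linear form. If an element $\theta$ of the Lie algebra acts on $M^*$ as the identity, then $\ell(\theta)=\delta_n$.
\end{proposition}

\begin{proof}
By the localization formula \cite{ab,bv}, the two sums are the equivariant integrals of $c_k(\cN^*)h^{n-k}$ and $c_{n+1}(\cN^*)$. They have degree $0$ and $1$ respectively. The element $\theta$ acts trivially on $Y$. So translating the argument by $u\theta$ leaves $e(T_pY)$ unchanged and adds $u$ to every member of $\W_p$. The coefficient of $u$ in $\ell$ is therefore $\sum_p e_n(\W_p)/e(T_pY)=\delta_n$.
\end{proof}

\section{Tangent spaces at infinity}\label{infinity}

\subsection{Notation}
The variety $X$ of the Introduction does not change if $G$ is replaced by the group generated by its image and the scalars. So from now on $G\subset GL(U)$ contains $\C^*$, and $n=\dim X=\dim G-1\geq 1$. Let $M\subset \End U$ be the linear span of $G$. If $A$ is the set of highest weights of $U$, then $M\cong\bigoplus_{\lambda\in A}\End U_\lambda$. We regard $X$ as a subvariety of $\P(M)$. The group $G\times G$ acts on $M$ by $(a,b)\cdot m=amb^{-1}$. The tangent space of the cone over $X$ at $g\in G$ is $g\g$, where $\g\subset M$ is the Lie algebra of $G$.

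Let $T\subset G$ be a maximal torus, of dimension $r+1$. Its Lie algebra $\ft$ contains the identity operator $\one$. We write $\Phi$ for the set of roots, $\Phi^+$ for the positive roots, $E_\alpha$ for the root vectors and $W$ for the Weyl group. Let $\Omega\subset\ft^*$ be the set of all weights of $U$, and let $P_\chi$ be the projector onto the weight space $U_\chi$. Note that $\chi(\one)=1$ for all $\chi\in\Omega$. The differences of the weights generate the character lattice $\Lambda$ of $T/\C^*$.

The hyperplanes $\chi=\chi'$, for distinct $\chi,\chi'\in\Omega$, cut $\Hom(\Lambda,\R)$ into pointed cones, which we call \emph{chambers}. Every root is a difference of two weights, so every chamber lies in a Weyl chamber. We only need the chambers contained in the dominant one, and the letter $\sigma$ always denotes such a chamber. It orders $\Omega$ totally: $\chi>\chi'$ if $\chi-\chi'$ is positive in the interior of $\sigma$. From this order we extract the following data.
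\begin{itemize}
\item $\chi_\sigma$ is the largest weight.
\item $B_\sigma$ is the greedy basis of $\ft^*$. It consists of the weights that are not linear combinations of larger weights.
\item For $\alpha\in\Phi$, $\chi_{\sigma,\alpha}$ is the largest $\chi\in\Omega$ such that $\chi+\alpha\in\Omega$.
\end{itemize}
Let $\W_\sigma$ be the following list of $n+1$ linear forms in $(x,y)\in\ft\times\ft$:
\begin{equation}\label{list}
\beta(y-x)\quad(\beta\in B_\sigma),\qquad\qquad
\chi_{\sigma,\alpha}(y-x)-\alpha(x)\quad(\alpha\in\Phi).
\end{equation}

\subsection{A compactification on which the tangent spaces extend}
Choose a smooth fan whose support is the dominant Weyl chamber and which refines the chambers $\sigma$. For a maximal cone $\tau$ of the fan, let $m_1^\tau,\dots,m_r^\tau$ be the basis of $\Lambda$ dual to the generators of $\tau$. Let $Z_\tau\cong\C^r$ be the toric chart of $T/\C^*$ with coordinates $t^{-m_j^\tau}$, and let $p_\tau$ be its origin.

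The fan defines a smooth complete toroidal compactification $Y$ of $G/\C^*$. It has the following properties, see \cite[\S 6.2]{bk} and \cite[Prop.~A1, A2]{brion98}. Here $G_u^\pm$ are the maximal unipotent subgroups with roots $\pm\Phi^+$.
\begin{enumerate}
\item[(Y1)] The product map $G_u^-\times Z_\tau\times G_u^+\to Y$ is an open embedding, and the $G\times G$-translates of these open sets cover $Y$.
\item[(Y2)] The $T\times T$-fixed points of $Y$ are the points $(v,w)\cdot p_\tau$ with $v,w\in W$, and these are pairwise distinct.
\end{enumerate}
Put $\Delta=\prod_{\alpha\in\Phi^+}\alpha$. By (Y1) the tangent weights at $p_\tau$ are $-\alpha(x)$ and $\alpha(y)$ for $\alpha\in\Phi^+$, together with the $m_j^\tau(y-x)$. Hence
\begin{equation}\label{euler}
e(T_{p_\tau}Y)=(-1)^{|\Phi^+|}\Delta(x)\Delta(y)\prod_{j=1}^r m_j^\tau(y-x).
\end{equation}

\begin{lemma}\label{limit}
The maps $g\mapsto[g]$ and $g\mapsto g\g$ extend to a birational morphism $\pi:Y\to X$ and a subbundle $\cN\subset Y\times M$. If $\tau\subset\sigma$, then at $p_\tau$ the weight of $\pi^*\mathcal O(1)$ is $\chi_\sigma(y-x)$, and the list of weights of $\cN^*$ is $\W_\sigma$.
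\end{lemma}

\begin{proof}
Both maps are $G\times G$-equivariant, so by (Y1) it suffices to extend them over each $Z_\tau$. If $\chi<\chi'$, the function $t^{\chi-\chi'}$ is regular on $Z_\tau$ and vanishes at $p_\tau$. Since $t=\sum_\chi t^\chi P_\chi$, the map $t\mapsto t^{-\chi_\sigma}t$ is regular on $Z_\tau$, with value $P_{\chi_\sigma}$ at $p_\tau$.

In a representation of $\mathfrak{sl}_2$, the raising operator between two consecutive weight spaces is injective or surjective. So $E_\alpha P_\chi\neq0$ if and only if both $\chi$ and $\chi+\alpha$ are weights. It follows that
\[
t^{-\chi_{\sigma,\alpha}-\alpha}\;tE_\alpha=\sum_\chi t^{\chi-\chi_{\sigma,\alpha}}E_\alpha P_\chi
\]
is regular on $Z_\tau$, with non-zero value $E_\alpha P_{\chi_{\sigma,\alpha}}$ at $p_\tau$.

Let $(h_\beta)$ be the basis of $\ft$ dual to $B_\sigma$. Every weight $\chi$ is a linear combination of the elements $\beta\ge\chi$ of $B_\sigma$, so $\chi(h_\beta)=0$ for $\chi>\beta$. Therefore
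\[
t^{-\beta}\;th_\beta=\sum_\chi\chi(h_\beta)\,t^{\chi-\beta}P_\chi
\]
is regular on $Z_\tau$, with value $P_\beta$ at $p_\tau$.

We now have $n+1$ regular maps $Z_\tau\to M$ which span $t\g$ at every point $t$ of the torus. Their values at $p_\tau$ are non-zero and lie in distinct blocks $\Hom(U_\chi,U_{\chi'})$, so they are independent. The locus where the maps are dependent is closed and $T$-stable, and it misses $p_\tau$. As $p_\tau$ lies in the closure of every orbit of $Z_\tau$, this locus is empty. For the same reason $t^{-\chi_\sigma}t$ vanishes nowhere. This gives both extensions. Finally, $T\times T$ acts on the dual of $\Hom(U_\chi,U_{\chi'})$ with weight $\chi(y)-\chi'(x)$, which gives the stated weights.
\end{proof}

\section{Degree formulas for the discriminant}

Let $\sigma$ be a pointed rational cone of dimension $r$ in $\Hom(\Lambda,\R)$. Subdivide it into unimodular cones $\tau$ and put
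\[
I_\sigma(z)=\sum_\tau\frac{1}{m_1^\tau(z)\cdots m_r^\tau(z)} .
\]
This rational function does not depend on the subdivision. It is the equivariant multiplicity of the affine toric variety of $\sigma$ \cite{brion97}, and in the interior of $\sigma$ it equals $\int_{\sigma^\vee}e^{-m(z)}dm$. For a rational function $F$ on $\ft\times\ft$ we define
\[
\Theta(F)=\frac{(-1)^{|\Phi^+|}}{\Delta(x)\Delta(y)}\sum_{v,w\in W}\sgn(vw)\,F(vx,wy).
\]

\begin{theorem}[Main formula]\label{main}
For every $G$ and $U$ the expression
\[
\ell(x,y)=\Theta\Bigl(\sum_\sigma I_\sigma(y-x)\prod_{\beta\in B_\sigma}\beta(y-x)\prod_{\alpha\in\Phi}\bigl(\chi_{\sigma,\alpha}(y-x)-\alpha(x)\bigr)\Bigr)
\]
is a linear form on $\ft\times\ft$. The number $\ell(0,\one)$ is the degree of the discriminant if $\check X$ is a hypersurface, and it is $0$ otherwise.
\end{theorem}

\begin{theorem}\label{polar}
The polar degrees of $X$ are
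\[
\delta_k=\Theta\Bigl(\sum_\sigma I_\sigma(y-x)\;e_k(\W_\sigma)\;\chi_\sigma(y-x)^{n-k}\Bigr).
\]
In particular, if $X\ne\P(M)$, the last non-zero term of this sequence is the degree of $\check X$, whether or not $\check X$ is a hypersurface.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{polar}]
We apply Proposition \ref{loc} to the action of $T\times T$ on $Y$. The contribution of $p_\tau$ is given by \eqref{euler} and Lemma \ref{limit}. Its numerator depends only on the chamber $\sigma$ containing $\tau$, so summing over $\tau\subset\sigma$ produces the factor $I_\sigma(y-x)$. By (Y2) the remaining contributions are obtained by substituting $(vx,wy)$ for $(x,y)$, which multiplies $\Delta(x)\Delta(y)$ by $\sgn(vw)$. The element $\theta=(0,\one)$ acts on $M^*$ as the identity, so $\ell(0,\one)=\delta_n$. Now use \eqref{holme}.
\end{proof}

\begin{remark}\label{coarse}
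The function $I_\sigma$ is additive under subdivisions. So chambers with the same data $\chi_\sigma$, $B_\sigma$, $\chi_{\sigma,\alpha}$ may be merged whenever their union is a pointed convex cone. For a torus there are no roots and only the greedy bases remain. They are the bases of maximal weight in the matroid of $\Omega$, whose dual matroid governs the tropical formula of \cite{dfs}.
\end{remark}

\section{The defect}\label{sec:defect}

\subsection{Hessians}
Let $\g^\perp\subset M^*$ be the conormal space at the identity. For $f\in\g^\perp$ the bilinear form
\[
Q_f(\xi,\eta)=f(\xi\eta)
\]
on $\g$ is symmetric, because $f$ kills $[\xi,\eta]$. The next lemma is the Hessian criterion of Katz \cite{katz}, written for a group.

\begin{lemma}\label{hessian}
The minimal corank of the forms $Q_f$ is $\df X+1$.
\end{lemma}

\begin{proof}
The cone over $\check X$ is the closure of the image of the map $G\times\g^\perp\to M^*$, $(a,f)\mapsto f(a\,\cdot)$. The image of the differential at $(1,f)$ is spanned by $\g^\perp$ and the functionals $f(\xi\,\cdot)$ with $\xi\in\g$. Modulo $\g^\perp$ this is the image of $Q_f:\g\to\g^*$, so its codimension is the corank of $Q_f$. The claim follows by equivariance and generic smoothness.
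\end{proof}

\subsection{Simple groups}
Let $\s$ be a simple Lie algebra and $U$ a non-trivial irreducible $\s$-module. Let $\cY$ be the space of forms $Q_f|_\s$, where $f\in(\End U)^*$ kills $\one$ and $\s$. We call $U$ \emph{exceptional} if it is the standard module of $\mathfrak{sl}_m$, the dual of that module, or the standard module $\C^4$ of $\mathfrak{sp}_4$.

\begin{proposition}\label{simple}
If $U$ is not exceptional, then $\cY$ contains a non-degenerate form. In the exceptional cases the maximal rank of a form in $\cY$ is $0$ for $\mathfrak{sl}_m$ and $6$ for $\mathfrak{sp}_4$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{infinity} with $\g=\C\one\oplus\s$. For the exceptional modules of $\mathfrak{sl}_m$ we have $\g=\End U$, so $\cY=0$. Exclude them from now on.

We first try $T$-invariant functionals $f$. Such an $f$ kills the root vectors, so it is only required to vanish on $\ft$. The form $Q_f|_\s$ is then the orthogonal sum of its restrictions to $\ft\cap\s$ and to the planes $\C E_\alpha+\C E_{-\alpha}$. On such a plane it is non-degenerate if and only if $f(E_\alpha E_{-\alpha})\ne0$.

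\emph{Step 1. For general $T$-invariant $f$, the restriction to $\ft\cap\s$ is non-degenerate.} Let $\fd$ be the algebra spanned by the projectors $P_\chi$. Suppose that $\ft=\fd$. The Weyl orbit of the highest weight spans $\ft^*$, so it is then all of $\Omega$, and $\dim U=r+1$. Thus $\s$ is a simple subalgebra of rank $r$ of $\mathfrak{sl}_{r+1}$, hence equal to it. This case was excluded, so $\ft\neq\fd$.

The restriction of $f$ to $\fd$ is an arbitrary functional vanishing on $\ft$. Suppose that for general $f$ the kernel $K_f$ of $Q_f|_\ft$ is larger than $\C\one$. As in \cite{fi}, we use that the general contact locus of the toric variety $\overline{T/\C^*}$ is a linear space, by the biduality theorem. The cone over the contact locus of $f$ is the closure of $\{t\in T: f(t\ft)=0\}$. It contains $\one$, and by differentiation it is contained in $K_f$. By Lemma \ref{hessian} it has the same dimension as $K_f$, so it equals $K_f$. Hence $\one+sh\in T$ for $h\in K_f$ and small $s$. Taking logarithms shows that all powers of $h$ lie in $\ft$. A general $h\in K_f$ generates the same subalgebra of $\fd$ as $K_f$ does, so this subalgebra lies in $\ft$.

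The algebra $\fd$ has only finitely many subalgebras. So the one just found is the same for all general $f$, and therefore it is $W$-stable. Since $\ft/\C\one$ is an irreducible $W$-module, the subalgebra is $\ft$. But $\ft$ separates the weights, so it generates $\fd$. This contradicts $\ft\ne\fd$.

\emph{Step 2. If $E_\alpha E_{-\alpha}\in\ft$ for some root $\alpha$, then $U$ is the spin module of $\mathfrak{so}_{2r+1}$.} Let $(E_\alpha,H_\alpha,E_{-\alpha})$ be an $\mathfrak{sl}_2$-triple and put $h=E_\alpha E_{-\alpha}+E_{-\alpha}E_\alpha\in\ft$. The reflection $s_\alpha$ fixes $h$, so $\alpha(h)=0$, and $h$ commutes with the triple. On an irreducible $\mathfrak{sl}_2$-submodule of $U$ of highest weight $k$, the operator $h$ equals $\frac12(k(k+2)-H_\alpha^2)$. This is a scalar only for $k\le1$. Hence the eigenvalues of $H_\alpha$ lie in $\{0,\pm1\}$, and $H_\alpha^2=h\in\ft$.

Let $\s$ be of type $A_r$. All roots are conjugate, so $U=\bigwedge^k\C^{r+1}$ with $2\le k\le r-1$, and we may take $\alpha=\epsilon_1-\epsilon_2$. For a subset $S\subset\{5,\dots,r+1\}$ of size $k-2$, consider the weights indexed by
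\[
S\cup\{1,2\},\quad S\cup\{3,4\},\quad S\cup\{1,3\},\quad S\cup\{2,4\}.
\]
The first two have the same sum as the last two, while $H_\alpha^2$ takes the values $0,0,1,1$ on them. This is impossible for an element of $\ft$.

In every other type, $\alpha$ and the roots orthogonal to it span $\Lambda\otimes\R$. The reflections in these roots fix $h=H_\alpha^2$, so $h$ is a scalar. Thus $\chi(H_\alpha)=\pm1$ for all weights $\chi$. As every root $\beta$ is a difference of weights, all the integers $\beta(H_\alpha)$ are even. This happens only for a short root of $B_r$. Then all weights have coordinates $\pm\frac12$, and $U$ is the spin module.

Steps 1 and 2 prove the proposition for all modules except the spin modules.

\emph{Step 3. The spin module of $\mathfrak{so}_m$, where $m\ge5$ is odd.} Here $\s=\bigwedge^2\C^m$, and $\End U$ is the even Clifford algebra. The element $\xi\eta+\eta\xi$ has components only in $\bigwedge^0$ and $\bigwedge^4$, and the second is a fixed non-zero multiple of $\xi\wedge\eta$. So $\cY$ consists of the forms $\varphi(\xi\wedge\eta)$, where $\varphi$ is a $4$-form.

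For $m=5$ every non-zero $\varphi$ is decomposable and gives a form of rank $6$. This is the case of $\mathfrak{sp}_4$.

For $m=7$, index the coordinates by the points of the Fano plane, and let $\varphi$ be the sum of the seven monomials given by the complements of the lines. Group the $21$ pairs of points according to the third point of the line through them. In this basis the form is a direct sum of seven symmetric $3\times3$ matrices, with zeros on the diagonal and $\pm1$ elsewhere. Each has determinant $\pm2$.

Let $m\ge9$, and suppose that the general form in $\cY$ is degenerate. In a linear space of symmetric forms, the kernel of a form of maximal rank is isotropic for every form of the space. So the kernel of the general form contains some $\xi\ne0$ with $\xi\wedge\xi=0$, that is, a decomposable $\xi$. For a fixed decomposable $\xi$, the equation $\varphi(\xi\wedge\cdot)=0$ imposes $\binom{m-2}{2}$ independent conditions on $\varphi$. But $[\xi]$ moves in a Grassmannian of dimension $2(m-2)<\binom{m-2}{2}$, a contradiction.
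\end{proof}

\subsection{The toric model}
We return to arbitrary $G$ and $U$. Write $\g=\fz\oplus\g_1\oplus\dots\oplus\g_s$, where $\fz$ is the center and $\g_i$ is simple of dimension $d_i$. Accordingly, write each $\lambda\in A$ as $(\lambda_0,\lambda_1,\dots,\lambda_s)$, and put
\[
A_i=\{\lambda\in A:\lambda_i\ne0\}.
\]
We call $\g_i$ \emph{pure} if all $\lambda\in A_i$ have the same component $\lambda_i$, and the projector of $U$ onto the summands indexed by $A_i$ belongs to $\fz$. Set
\[
\rho_i=\begin{cases}
0&\text{if $\g_i=\mathfrak{sl}_m$ is pure and $U_{\lambda_i}$ is exceptional for $\lambda\in A_i$},\\
6&\text{if $\g_i=\mathfrak{sp}_4$ is pure and $U_{\lambda_i}$ is exceptional for $\lambda\in A_i$},\\
d_i&\text{in all other cases.}
\end{cases}
\]
Let $\epsilon_1,\dots,\epsilon_{d_i}$ be the standard basis of $\Z^{d_i}$, and put
\[
\Pi_i=\{0,\epsilon_1,\dots,\epsilon_{d_i},2\epsilon_1,\dots,2\epsilon_{\rho_i}\}.
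\]
Let $\Pi_i^\lambda=\Pi_i$ for $\lambda\in A_i$, and $\Pi_i^\lambda=\{0\}$ otherwise. The \emph{toric model} of $X$ is the $n$-dimensional projective toric variety $X'$ of the lattice configuration
\[
A'=\bigcup_{\lambda\in A}\{\lambda_0\}\times\Pi_1^\lambda\times\dots\times\Pi_s^\lambda .
\]

\begin{theorem}\label{defect}
For every $G$ and $U$ we have $\df X=\df X'$.
\end{theorem}

\begin{proof}
Let $C_i\subset\fz^*$ be the span of the differences $\lambda_0-\lambda'_0$ with $\lambda,\lambda'\in A_i$. Let $\cM$ be the set of symmetric forms on $\g$ whose blocks satisfy the following conditions.
\begin{enumerate}
\item[(a)] The $\fz\times\fz$ block is $\sum_\lambda c_\lambda\lambda_0^2$ for some $c\in\C^A$ with $\sum_\lambda c_\lambda\lambda_0=0$.
\item[(b)] The $\fz\times\g_i$ block lies in $C_i\otimes\g_i^*$.
\item[(c)] For $i\ne j$, the $\g_i\times\g_j$ block is zero if $A_i\cap A_j=\emptyset$.
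\item[(d)] The $\g_i\times\g_i$ block has rank at most $\rho_i$.
\end{enumerate}
This is an irreducible variety, stable under $H=\prod_iGL(\g_i)$. We show that the $H$-translates of the forms $Q_f$ make up a dense subset of $\cM$, both for $X$ and for $X'$. The action of $H$ preserves ranks, so the theorem will follow from Lemma \ref{hessian}.

\emph{The forms of $X$.} We have $M^*=\bigoplus_\lambda\bigotimes_i(\End U_{\lambda_i})^*$. Each factor is the direct sum of the line spanned by the normalized trace and the space of functionals that kill the identity. So $f=\sum_If_I$, where $I\subset\{1,\dots,s\}$ is the set of factors in which the second summand is taken. The condition $f\in\g^\perp$ is imposed on each $f_I$ separately, and it is empty for $|I|\geq2$. The parts contribute to $Q_f$ as follows.

The part $f_\emptyset$ is a combination of normalized traces, with coefficients $c_\lambda$ subject to $\sum c_\lambda\lambda_0=0$. It contributes the block (a). It also contributes $k_i(c)\kappa_i$ to the $\g_i\times\g_i$ block, where $\kappa_i$ is the Killing form and $k_i(c)=\sum_\lambda k_{i,\lambda}c_\lambda$. The constant $k_{i,\lambda}$ depends only on $\lambda_i$, and it is non-zero exactly for $\lambda\in A_i$.

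The part $f_{\{i\}}$ is a family of functionals $f_\lambda$ on $\End U_{\lambda_i}$, for $\lambda\in A_i$, subject to $f_\lambda(\one)=0$ and $\sum_\lambda f_\lambda|_{\g_i}=0$. It contributes only to the $\fz\times\g_i$ and $\g_i\times\g_i$ blocks, by
\[
b=\sum_{\lambda\in A_i}\lambda_0\otimes f_\lambda|_{\g_i}\qquad\text{and}\qquad D(\xi,\eta)=\sum_{\lambda\in A_i}f_\lambda(\xi\eta).
\]
These pairs $(b,D)$ form a vector space $\cQ_i$, which projects onto $C_i\otimes\g_i^*$.

The part $f_{\{i,j\}}$ contributes only to the $\g_i\times\g_j$ block. Its contribution is arbitrary if $A_i\cap A_j\ne\emptyset$, and zero otherwise. The parts with $|I|\ge3$ contribute nothing.

The parts vary independently. So it is enough to prove the following for general $c$ and each $i$:
\begin{itemize}
\item[$(*)$] the $GL(\g_i)$-translates of the pairs $(b,\,D+k_i(c)\kappa_i)$, with $(b,D)\in\cQ_i$, make up a dense subset of $(C_i\otimes\g_i^*)\times\{\text{forms of rank}\le\rho_i\}$.
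\end{itemize}
Observe that $k_i(c)$ vanishes for all admissible $c$ if and only if there is $\zeta\in\fz$ with $\lambda_0(\zeta)=k_{i,\lambda}$ for all $\lambda$. If all $\lambda\in A_i$ have the same $\lambda_i$, this says that $\g_i$ is pure. There are three cases.

\emph{Case 1: $k_i(c)\ne0$, or $U_{\lambda_i}$ is not exceptional for some $\lambda\in A_i$.} Then $\rho_i=d_i$. One of the pairs in $(*)$ is $(0,E)$ with $E$ non-degenerate. Indeed, take $E=k_i(c)\kappa_i$ if this is non-zero, and use Proposition \ref{simple} otherwise. Choose a linear section $b\mapsto(b,D(b))$ of the projection of $\cQ_i$. The map $(\gamma,b)\mapsto\gamma\cdot(b,D(b)+E)$ is a submersion at $(1,0)$, because the orbit of $E$ is open in $\Sym^2\g_i^*$. So the map is dominant.

\emph{Case 2: $k_i=0$, and $U_{\lambda_i}$ is the same exceptional module for all $\lambda\in A_i$.} Then $\g_i$ is pure. The sum $\sum f_\lambda$ is a functional on $\End U_{\lambda_i}$ that kills $\one$ and $\g_i$. Hence $\cQ_i=(C_i\otimes\g_i^*)\oplus\cY$, and $(*)$ follows from Proposition \ref{simple}.

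\emph{Case 3: $k_i=0$, $\g_i=\mathfrak{sl}_m$ with $m\ge3$, and the $U_{\lambda_i}$ are the standard module and its dual, both occurring.} Then $\rho_i=d_i$. Write $f_\lambda|_{\g_i}=\tr(a_\lambda\,\cdot)$, with $a_\lambda\in\mathfrak{sl}_m$ and $\sum a_\lambda=0$. We get $D=D_a$, where $D_a(\xi,\xi)=\tr(a\xi^2)$ and $a=\sum\pm a_\lambda$. The sign is $+$ for the standard module and $-$ for its dual. Fix one $\lambda$ of each kind. Then $a$ and the remaining $a_\lambda$ are free parameters. Viewing them as elements of $\g_i^*$, we see that $b$ is a surjective $GL(\g_i)$-equivariant linear function of these parameters. So it suffices to show that the translates of the pairs $(D_a,\tr(a\,\cdot))$ are dense in $\Sym^2\g_i^*\times\g_i^*$.

On pairs $(E,v)$ with $E$ non-degenerate and $v\ne0$, the orbits are the level sets of $E^{-1}(v,v)$. Let $a$ be a general traceless diagonal matrix, so that all $a_p$, all $a_p+a_q$ and $\tr a^{-1}$ are non-zero. Then $D_a$ is non-degenerate. The equation $D_a(\xi,\cdot)=\tr(a\,\cdot)$ has the solution $\xi=\one-ma^{-1}/\tr a^{-1}$. So the invariant equals $\tr(a\xi)=-m^2/\tr a^{-1}$, which takes every non-zero value as $a$ is rescaled. This proves $(*)$.

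\emph{The forms of $X'$.} Identify the Lie algebra $\fz\oplus\bigoplus_i\C^{d_i}$ of the torus with $\g$ as a vector space. Repeating a weight does not change the set of forms $Q_f$. So we may take $f$ to be a functional on the algebra $\bigoplus_\lambda\bigotimes_i\C^{\Pi_i^\lambda}$. In terms of the coordinates $y_{ip}$, the functions on $\Pi_i$ have the basis
\[
1,\qquad y_{ip}\ \ (p\le d_i),\qquad y_{ip}^2-y_{ip}\ \ (p\le\rho_i).
\]
Moreover $y_{ip}y_{iq}=0$ for $p\ne q$, and $y_{ip}^2=y_{ip}$ for $p>\rho_i$. Let $1_\lambda$ be the unit of the summand indexed by $\lambda$. The values of $f$ on products of basis functions are subject only to
\[
\sum_\lambda f(1_\lambda)\lambda_0=0,\qquad\sum_{\lambda\in A_i}f(1_\lambda y_{ip})=0 .
\]
Therefore the blocks of $Q_f$ in (a), (b) and (c) take all permitted values independently. The $i$-th diagonal block is, independently of the others, an arbitrary diagonal matrix whose last $d_i-\rho_i$ entries vanish. The $H$-translates of these forms fill $\cM$.
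\end{proof}

Combining Theorem \ref{defect} with the theorem of Furukawa and Ito \cite[Cor.~1.4]{fi} gives a combinatorial answer.

\begin{corollary}
Regard $A'$ as a subset of the affine lattice that it generates. Then $\df X$ is the maximum of $p-c$ over the following choices: a presentation of $A'$ as a Cayley sum $A'_0*\dots*A'_p$ of non-empty subsets of $\Z^{n-p}$, and a surjection $\Z^{n-p}\to\Z^{n-p-c}$ under which the images of the lattices $\langle A'_j-A'_j\rangle$ form a direct sum.
\end{corollary}

For semisimple groups there is a short list. It is the analogue for groups of the classification of defective flag varieties by Knop and Menzel \cite{km}.

\begin{corollary}\label{semisimple}
Let $G=\C^*\cdot G_0$ with $G_0$ semisimple. Then $X$ is defective in exactly the following cases, where $U'$ is a module over the remaining simple factors.
\begin{enumerate}
\item $U=\C^m\otimes U'$ for a factor $\mathfrak{sl}_m$, acting on $\C^m$ by the standard representation or its dual, and $\dim G_0<2(m^2-1)$. The defect is $2(m^2-1)-\dim G_0$.
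\item $U=\C^4\otimes U'$ for a factor $\mathfrak{sp}_4$, and $\dim G_0<14$. The defect is $14-\dim G_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Now $\fz=\C\one$, so $\rho_i<d_i$ exactly when $U$ is the tensor product of an exceptional $\g_i$-module and a module over the other factors. If this happens for no $i$, then $\cM$ contains a block diagonal form of corank $1$, and $X$ is not defective.

In general $X$ is thus the Segre product of a non-defective variety (possibly a point) and of the varieties $X_i$ of the exceptional tensor factors. By Proposition \ref{simple} and Lemma \ref{hessian}, $\df X_i=d_i-\rho_i$. The product theorem \cite[Ch.~1, Th.~5.5]{gkz} says that $\dim+\df$ of a Segre product is the maximum of its dimension and of the numbers $\dim+\df$ of the factors. Hence $\df X$ is the largest of $0$ and the numbers $2d_i-\rho_i-\dim G_0$. At most one of these numbers is positive, since $\dim G_0\geq\sum d_i$.
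\end{proof}

\section{Some explicit cases}\label{explicit}

\subsection{Irreducible representations}
Let $U$ be irreducible, with highest weight $\lambda$. Then $G/\C^*$ is of adjoint type and $\Lambda$ is the root lattice. Let $J$ be the set of nodes of the Dynkin diagram at which $\lambda$ has a non-zero coefficient. It meets every component of the diagram.

We identify a path in the diagram with the sum of its simple roots. A point $\xi$ in the interior of a chamber $\sigma$ gives a path $\beta$ the length $\beta(\xi)$. For a node $i$, let $\beta_i$ be the shortest path from $J$ to $i$, both ends included. For $\alpha\in\Phi^+$, put $\gamma_\alpha=0$ if $\supp\alpha$ meets $J$. Otherwise let $\gamma_\alpha$ be the shortest path from $J$ to a node adjacent to $\supp\alpha$.

\begin{lemma}\label{paths}
We have $\chi_\sigma=\lambda$ and $B_\sigma=\{\lambda,\lambda-\beta_1,\dots,\lambda-\beta_r\}$. For $\alpha\in\Phi^+$ we have $\chi_{\sigma,-\alpha}=\lambda-\gamma_\alpha$ and $\chi_{\sigma,\alpha}=\lambda-\gamma_\alpha-\alpha$.
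\end{lemma}

\begin{proof}
We use two facts. First, if a path $\beta$ starts in $J$, then $\lambda-\beta$ is a weight, since the coroot of each successive node is positive on the weight reached so far. In particular the shortest paths are unique. Second, if $\lambda-\gamma$ is a weight, then every component of $\supp\gamma$ meets $J$. Otherwise the lowering operators of that component would commute with the other lowering operators involved and would kill the highest weight vector.

Each $\beta_i$ is the simple root $\alpha_i$ plus either $0$ or a shorter $\beta_{i'}$. So the $\beta_i$ form a basis of $\Lambda$. If $\lambda-\gamma$ is a weight and $i\in\supp\gamma$, then $\beta_i(\xi)\le\gamma(\xi)$ by the second fact. Hence $\lambda-\gamma$ is a linear combination of $\lambda$ and of those $\lambda-\beta_i$ that are not smaller than it. This identifies the greedy basis.

The coroot of $\alpha$ is positive on $\lambda-\gamma_\alpha$, so $\lambda-\gamma_\alpha-\alpha$ is a weight. Conversely, suppose that $\supp\alpha$ misses $J$ and that $\lambda-\gamma$ and $\lambda-\gamma-\alpha$ are weights. By the second fact, $\supp\gamma$ contains a path from $J$ to a neighbor of $\supp\alpha$. So $\gamma(\xi)\ge\gamma_\alpha(\xi)$. This gives $\chi_{\sigma,-\alpha}$, and $\chi_{\sigma,\alpha}=\chi_{\sigma,-\alpha}-\alpha$ by definition.
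\end{proof}

By Remark \ref{coarse}, the sum in Theorem \ref{main} may now be taken over the cones on which the shortest paths are constant. These depend only on $J$. If $J$ contains exactly one node of each component, or all nodes, there is a single cone, and its function $I$ is $1/(\alpha_1\cdots\alpha_r)$.

De~Concini and Weyman \cite{dw} proved a positivity theorem for the discriminants of flag varieties. Here is its counterpart for groups. We write $\omega_j$ for the fundamental weights.

\begin{corollary}\label{positive}
Fix the adjoint group $G/\C^*$ and the set $J$, and let the semisimple part of $\lambda$ be $\sum_{j\in J}(1+t_j)\omega_j$ with integers $t_j\ge0$. Then $\delta_n$ is a polynomial of degree $n$ in the $t_j$, with non-negative coefficients.
\end{corollary}

\begin{proof}
Let $\cN_J$ be the bundle $\cN$ for $t=0$. Choose $Y$ adapted both to $t=0$ and to the given $t$. The map from the adjoint group to $\P(\End U_{\omega_j})$ extends to $Y$, as in Lemma \ref{limit}. Let $L_j$ be the pull-back of $\mathcal O(1)$. Its weight at every $p_\tau$ is $\omega_j(y-x)$. By Lemma \ref{paths}, the list $\W_\sigma$ for $\lambda$ arises from the list for $t=0$ by adding $\sum t_j\omega_j(y-x)$ to each member. So localization gives
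\begin{equation}\label{twist}
\delta_n=\int_Yc_n\Bigl(\cN_J^*\otimes\bigotimes_jL_j^{t_j}\Bigr)=\sum_{k=0}^n(n+1-k)\int_Yc_k(\cN_J^*)\Bigl(\sum_jt_jc_1(L_j)\Bigr)^{n-k}.
\end{equation}
The intersection numbers on the right do not depend on $Y$. They are non-negative, because $\cN_J^*$ and the $L_j$ are globally generated. The term $k=0$ is not identically zero: when all $t_j=1$, it is $n+1$ times the degree of the variety $X$ for $t=0$.
\end{proof}

\subsection{Examples}

\begin{example}
\textbf{All representations of $SL(2)$.} Let $G=\C^*\cdot SL(2)$ act on $U=\bigoplus_i\Sym^{d_i}\C^2$, and let $d=\max d_i\ge1$. There is one chamber. Write $x,y$ for $\alpha(x),\alpha(y)$, and $u$ for the central coordinate of $y-x$. Put $z=y-x$ and $L=u+dz/2$. The list \eqref{list} is
\[
L,\qquad L-\varepsilon z/2,\qquad L+x,\qquad L-y,
\]
where $\varepsilon=1$ if $\Sym^{d-1}\C^2$ occurs in $U$, and $\varepsilon=2$ otherwise. We have $I=1/z$ if all $d_i$ have the same parity, and $I=2/z$ if not. The coefficient of $u$ in $I\prod\W$ is a quadratic form in $x$ and $y$. The operator $\Theta$ sends it to $-4$ times its coefficient of $xy$. We obtain
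\[
\delta_3=\begin{cases}
4(d-1)^3&\text{if all $d_i$ have the same parity},\\
8d^3-18d^2+16d-4&\text{if $\Sym^{d-1}\C^2$ occurs},\\
8(d-1)^3&\text{otherwise.}
\end{cases}
\]
The first two numbers are the classical ones for $\P^3$ and for the quadric threefold, embedded by $\mathcal O(d)$. In the third case $X$ is not normal.
\end{example}

\begin{example}
\textbf{The group $SO(5)$ and $\lambda=(1+t)\omega_1$.} There is again a single cone. Use the standard coordinates, with $z_i=y_i-x_i$ and $u$ as above. Then $I=1/((z_1-z_2)z_2)$. For $t=0$, Lemma \ref{paths} gives the list
\[
u,\quad u+z_1,\quad u+z_2,\quad u+y_1,\quad u+y_1\pm x_2,\quad u-x_1,\quad u-x_1\pm y_2,\quad u+y_2,\quad u-x_2 .
\]
So the degree of the discriminant is the sum of the $64$ Weyl translates of
\[
\frac{z_1}{z_1-z_2}\,R,\qquad R=\frac{(y_1^2-x_2^2)(x_1^2-y_2^2)}{(x_1^2-x_2^2)(y_1^2-y_2^2)} .
\]
The function $R$ is invariant under sign changes and under exchanging the indices $1,2$ in $x$ and $y$ simultaneously. So $z_1/(z_1-z_2)$ may be replaced by $1/2$. Exchanging $x_1$ and $x_2$ alone turns $R$ into $1-R$. Hence the sum is $16$.

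This can be checked directly. The space $\g^\perp$ consists of the traceless symmetric matrices. So $\check X$ has the equation $\prod(s_1\pm s_2\pm s_3\pm s_4\pm s_5)=0$, where the $s_i^2$ are the eigenvalues of $m^{\mathsf T}m$.

Carrying out the sums of Theorem \ref{polar} for $t=0$ gives the polar degrees
\[
384,\ 2304,\ 6528,\ 11456,\ 13712,\ 11648,\ 7088,\ 3040,\ 880,\ 160,\ 16 .
\]
By \eqref{twist}, the discriminant of $SO(5)$ acting on harmonic polynomials of degree $1+t$ therefore has degree
\begin{multline*}
4224t^{10}+23040t^9+58752t^8+91648t^7+95984t^6+69888t^5\\
+35440t^4+12160t^3+2640t^2+320t+16 .
\end{multline*}
\end{example}

\begin{thebibliography}{99}

\bibitem{ab} M.~F. Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem{bv} N.~Berline and M.~Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 539--541.

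\bibitem{brion97} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{brion98} M.~Brion, \emph{The behaviour at infinity of the Bruhat decomposition}, Comment. Math. Helv. \textbf{73} (1998), 137--174.

\bibitem{bj} M.~Brion and R.~Joshua, \emph{Equivariant Chow ring and Chern classes of wonderful symmetric varieties of minimal rank}, Transform. Groups \textbf{13} (2008), 471--493.

\bibitem{bk} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{cc} R.~Curran and E.~Cattani, \emph{Restriction of $A$-discriminants and dual defect toric varieties}, J. Symbolic Comput. \textbf{42} (2007), 115--135.

\bibitem{dw} C.~De~Concini and J.~Weyman, \emph{A formula with nonnegative terms for the degree of the dual variety of a homogeneous space}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1--8.

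\bibitem{dfs} A.~Dickenstein, E.~M. Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem{dirocco} S.~Di~Rocco, \emph{Projective duality of toric manifolds and defect polytopes}, Proc. London Math. Soc. \textbf{93} (2006), 85--104.

\bibitem{esterov} A.~Esterov, \emph{Newton polyhedra of discriminants of projections}, Discrete Comput. Geom. \textbf{44} (2010), 96--148.

\bibitem{fnr} L.~M. Feh\'er, A.~N\'emethi and R.~Rim\'anyi, \emph{The degree of the discriminant of irreducible representations}, J. Algebraic Geom. \textbf{17} (2008), 751--780.

\bibitem{fi} K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, Commun. Contemp. Math. \textbf{23} (2021); arXiv:1605.05801.

\bibitem{gkz} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

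\bibitem{holme} A.~Holme, \emph{The geometric and numerical properties of duality in projective algebraic geometry}, Manuscripta Math. \textbf{61} (1988), 145--162.

\bibitem{kapranov} M.~Kapranov, \emph{Hypergeometric functions on reductive groups}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 236--281; arXiv:alg-geom/9711011.

\bibitem{katz} N.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA 7 II, Expos\'e XVII, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem{kaz} B.~Ya. Kazarnovskii, \emph{Newton polyhedra and the Bezout formula for matrix-valued functions of finite-dimensional representations}, Funct. Anal. Appl. \textbf{21} (1987), 319--321.

\bibitem{kir1} V.~Kiritchenko, \emph{Chern classes of reductive groups and an adjunction formula}, Ann. Inst. Fourier \textbf{56} (2006), 1225--1256.

\bibitem{kir2} V.~Kiritchenko, \emph{On intersection indices of subvarieties in reductive groups}, Mosc. Math. J. \textbf{7} (2007), 489--505.

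\bibitem{km} F.~Knop and G.~Menzel, \emph{Duale Variet\"aten von Fahnenvariet\"aten}, Comment. Math. Helv. \textbf{62} (1987), 38--61.

\bibitem{mt} Y.~Matsui and K.~Takeuchi, \emph{A geometric degree formula for $A$-discriminants and Euler obstructions of toric varieties}, Adv. Math. \textbf{226} (2011), 2040--2064.

\bibitem{timashev} D.~A. Timashev, \emph{Equivariant compactifications of reductive groups}, Sb. Math. \textbf{194} (2003), 589--616.

\end{thebibliography}

\end{document}
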